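\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\InSink}{\textsc{In a Sink}}
\newcommand{\NonSing}{\textsc{Has a Non-singleton Sink}}
\newcommand{\Sing}{\textsc{Has a Singleton Sink}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Simple Proof of the Hardness of Sink Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sink equilibria describe where a game ends up when its players keep making
selfish moves. Mirrokni and Skopalik showed that two questions about them are
\PSPACE-complete: whether a given state lies in a sink equilibrium, and whether
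some sink equilibrium has more than one state. Their result covers weighted and
player-specific congestion games, anonymous games, two-sided market games and
valid-utility games.

We give a short, self-contained proof for all of these classes. It starts from a
machine that flips exactly one bit in every step. We simulate this machine by an
anonymous game with four strategies, and by a game on a digraph in which a vertex
wants to be on exactly when all its in-neighbors are off. The second game embeds
in each of the remaining classes in a few lines. The same embedding shows that
the existence of a pure Nash equilibrium is \NP-hard to decide in market games
and valid-utility games.
\end{abstract}

\noindent\textbf{Keywords:} Nash dynamics, sink equilibria, best-shot games

\section{Introduction}

When the players of a game take turns improving their strategies, play need not
stop. If the moves are chosen at random, however, play is eventually trapped in a
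strongly connected set of states with no way out. Goemans, Mirrokni and
Vetta~\cite{GMV05} called such a set a \emph{sink equilibrium}. The pure Nash
equilibria are the sink equilibria with one state. Mirrokni and
Skopalik~\cite{MS09} studied three decision problems about these sets.

\head{\InSink{} problem.} The input is a game and a state. Decide whether the
state belongs to a sink equilibrium.

\head{\NonSing{} problem.} The input is a game. Decide whether it has a sink
equilibrium with at least two states.

\head{\Sing{} problem.} The input is a game. Decide whether it has a pure Nash
equilibrium.

\head{Our Results.}
We reprove the results of~\cite{MS09}. The first two problems are
\PSPACE-complete for weighted congestion games (Theorem~\ref{thm:weighted}),
player-specific congestion games (Theorem~\ref{thm:specific}), anonymous games
with a constant number of strategies (Theorem~\ref{thm:anon}), and two-sided
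market games and valid-utility games (Theorem~\ref{thm:market}). The third
problem is \NP-hard for the last two classes (Theorem~\ref{thm:pure}).

The original proof simulates a Turing machine by a congestion game with
configuration players, control players, a clock, and a transition player with six
kinds of strategies. One step takes ten phases. The construction is then rebuilt
for markets, and anonymous games need a separate one with forty strategies and
eighteen phases.

Two observations remove most of this. First, it suffices to work with players who
choose between \emph{on} and \emph{off} and all follow one rule: be on exactly
when no in-neighbor is on. Such players carry out an update in four forced moves,
and congestion and market games only have to implement a single arc. Second, if a
machine flips one bit in every step, then the parity of the number of ones is a
clock, and the change in that number reveals the bit. An anonymous game can
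therefore run the machine with two counters and no control players.

The proof also gives somewhat more. Two strategies per player suffice in
congestion games, and four strategies with utilities in $\{0,1\}$ suffice in
anonymous games. In markets we allow all subsets of a feasible strategy, as the
definition of these games requires.

\head{Related Work.}
Fabrikant and Papadimitriou~\cite{FP08} proved the first \PSPACE-hardness results
for sink equilibria, for graphical games and for a model of BGP routing. The
closest work is~\cite{MS09}, from which we keep three ideas: restarting the
simulated machine when a timer overflows, using the preferences of a market for
one-way influence, and, in anonymous games, storing numbers in unary and reading
a cell from a change in the counts.

Our game on digraphs is the best-shot public goods game; see Papadimitriou and
Peng~\cite{PP21}. Its pure equilibria are the kernels of the reversed digraph.
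Deciding whether one exists is \NP-complete~\cite{Chv73,PP21}, and
Section~\ref{sec:pure} repeats the standard odd-cycle argument. Computation by
asynchronous networks was studied by Orponen~\cite{Orp97} for threshold gates.
Chatain et al.~\cite{CHKPT19} proved that reachability in asynchronous Boolean
networks is \PSPACE-complete. They use one mutually exclusive node for each
transition of a Petri net, and Lemma~\ref{lem:bestshot} uses the same device.
Splitting a machine step into small guarded updates is familiar from
planning~\cite{Byl94}, and our two counters alternate like the halves of a
master--slave flip-flop. We rely on none of the hardness results in these papers.

\section{Preliminaries}

\subsection{General Definitions}

\head{State graph.}
A \emph{state}, or \emph{profile}, of a finite game assigns a strategy to every
player. A \emph{move} is a change of strategy by one player that strictly raises
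that player's utility, or strictly lowers its cost. The moves are the arcs of the
\emph{state graph}. All our proofs apply equally if only moves to best responses
are kept. A \emph{path} in the state graph may repeat states. It is
\emph{maximal} if it is infinite or cannot be extended.

\head{Equilibria.}
A \emph{pure Nash equilibrium} is a state without moves. A \emph{sink
equilibrium} is a strongly connected component of the state graph that no arc
leaves.

\head{Membership in \PSPACE.}
As usual, we assume that profiles have polynomial length and that feasibility and
utilities can be computed in polynomial time. By Savitch's theorem, reachability
in the state graph is then decidable in polynomial space. A state $S$ lies in a
sink equilibrium if and only if $S$ can be reached from every state reachable
from $S$. That sink is a non-singleton if and only if $S$ has a move. Enumerating
states puts \InSink{} and \NonSing{} in \PSPACE, so we only prove hardness below.

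\subsection{Classes of Games}

\head{Congestion games.}
A strategy is a set of resources, and a player pays the sum of their delays. In a
\emph{weighted} game, player $v$ has a weight $w_v$, and the delay of a resource
is a function of its \emph{load}, the total weight of its users. In a
\emph{player-specific} game, the delay is a function of the number of users, and
this function may depend on the player who pays.

\head{Two-sided market games.}
A player claims a set of markets. Its feasible sets form a family that is closed
under taking subsets, and we specify the family by its maximal members. Every
market ranks the players strictly and is won by its highest-ranked claimant. In a
\emph{many-to-one} game, a player's utility is a function of the set that it
wins. In the special case of a \emph{uniform utility-based} game, each market has
one value for all players, and the utility is the total value won.

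\head{Valid-utility games~\cite{Vet02}.}
Strategies are subsets of ground sets, and there is a nonnegative, nondecreasing,
submodular social function $\gamma$. The utilities sum to at most $\gamma$. Each
player receives at least the amount by which $\gamma$ would fall if its strategy
were replaced by the empty set.

\head{Anonymous games.}
All players have the same strategies. Each player has its own utility function,
which depends on its strategy and on how many other players choose each strategy.

\head{Best-shot games.}
The players are the vertices of a digraph without loops or isolated vertices. We
say that $u$ \emph{blocks} $v$ if $(u,v)$ is an arc. Each vertex is \emph{on} or
\emph{off}. It strictly prefers off if one of its blockers is on, and strictly
prefers on otherwise. These preferences determine the state graph.

\section{Pure Nash Equilibria in Market Games}\label{sec:pure}

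\begin{theorem}\label{thm:pure}
\Sing{} is \NP-hard for uniform utility-based two-sided market games, for
many-to-one two-sided market games, and for valid-utility games.
\end{theorem}

We use the following embedding, both here and in Section~\ref{sec:other}.

\begin{lemma}\label{lem:market}
From a best-shot game one can construct in polynomial time a uniform
utility-based market game with the same players that is also a valid-utility
game. Each player has two strategies called on and off, and the following hold.
\begin{enumerate}
\item[(a)] In every profile, every player has a unique best response, which is on
or off.
\item[(b)] If every player is on or off, the moves are exactly those of the
best-shot game.
\end{enumerate}
\end{lemma}

\begin{proof}
Each arc $(u,v)$ becomes a market of value $2$ that prefers $u$ to $v$. Let $A_v$
be the set of markets of the arcs entering or leaving $v$, and give $v$ a private
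market $b_v$ of value $2|A_v|-1$. The maximal strategies of $v$ are $A_v$, called
on, and $\{b_v\}$, called off.

Off always earns $2|A_v|-1$. A subset of $A_v$ earns $2|A_v|$ if $v$ wins all of
$A_v$ with it, and at most $2|A_v|-2$ otherwise. This proves~(a). Now let every
player be on or off. By playing on, $v$ wins all of $A_v$ exactly when none of its
blockers is on. A proper subset of $A_v$ earns less than off and no more than on,
so no move leads to it. This proves~(b).

Let $\gamma$ be the total value of the claimed markets. This is a coverage
function, hence nondecreasing and submodular, and it equals the sum of the
utilities. If $v$ withdraws, $\gamma$ loses only the markets that $v$ alone
claims, and $v$ wins those. So the game is a valid-utility game.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
The two games of Lemma~\ref{lem:market} have the same pure Nash equilibria, so it
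suffices to reduce \textsc{3Sat} to best-shot games. For each variable take two
literal vertices that block each other. For each clause take a directed triangle,
and let each literal of the clause block all three of its vertices. The literal
vertices have no move exactly when they describe a truth assignment. The triangle
of a satisfied clause has no move when it is all off. In the triangle of an
unsatisfied clause, each vertex wants to differ from its predecessor, so some
vertex has a move. Thus an equilibrium exists if and only if the formula is
satisfiable.
\end{proof}

\section{Sink Equilibria in Weighted Congestion Games}\label{sec:weighted}

\begin{theorem}\label{thm:weighted}
\InSink{} and \NonSing{} are \PSPACE-complete for weighted congestion games, even
with two strategies per player and nondecreasing delays.
\end{theorem}

We first describe the machine from which all our \PSPACE{} reductions start. We
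then simulate it by a best-shot game, and finally implement that game with
resources.

A \emph{flip machine} has $n$ binary cells, a finite set $Q$ of control states, a
cell $i(p)$ for each $p\in Q$, and a partial function
$\delta\colon Q\times\{0,1\}\to Q$. We require that its \emph{diagram}, the
digraph with arcs $p\to\delta(p,b)$, has no cycle of length one or two. A
\emph{configuration} is a pair $(p,x)\in Q\times\{0,1\}^n$. It is \emph{halting}
if $\delta(p,x_{i(p)})$ is undefined. Otherwise its successor is $(q,x')$, where
$q=\delta(p,x_{i(p)})$ and $x'$ is $x$ with cell $i(q)$ flipped. In words,
entering a control state flips its cell, and the new value of that cell selects
the next control state.

\begin{lemma}\label{lem:machine}
Let $L\in\PSPACE$. From an input $I$ one can construct in polynomial time a flip
machine and a non-halting configuration $c_0$ with the following properties. If
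$I\in L$, the machine halts from every configuration. If $I\notin L$, the run
from $c_0$ returns to $c_0$.
\end{lemma}

\begin{proof}
Take a deterministic polynomial-space Turing machine for $L$. Encode its
configurations on input $I$ by strings of polynomial length $m$, and let $z_0$ be
the initial one. Circuits of polynomial size recognize the accepting
configurations and compute the next configuration $\mathrm{next}(z)$. We let
$\mathrm{next}$ fix final configurations, and the circuits may behave arbitrarily
on strings that encode nothing. Consider the endless loop with the following
body, on two $m$-bit variables $z$ and $t$:
\begin{quote}
if $z$ is accepting, stop;\\
$t:=t+1 \bmod 2^m$;\\
if $t=0$ then $z:=z_0$, else $z:=\mathrm{next}(z)$.
\end{quote}
From any values, the loop stops or reaches $(z,t)=(z_0,0)$. From there it inspects
the first $2^m$ configurations of the Turing machine. So it stops if $I\in L$, and
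returns to $(z_0,0)$ if $I\notin L$.

Write the body as a polynomially long list of instructions of the forms
``$x_a:=\varphi(x_b,x_c)$'', with $\varphi$ a Boolean function, and ``stop if
$x_a=1$''. To do so, evaluate a circuit for the body gate by gate in scratch
cells, perform the test, copy the outputs to $z$ and $t$, and reset the scratch
cells to zero. Every scratch cell is written before it is read.

A flip machine reads a cell by flipping it twice. To execute an assignment, it
reads $x_b$ and $x_c$, flips $x_a$, and flips $x_a$ again if its value is wrong.
To execute a test, it reads $x_a$, and $\delta$ is left undefined if the value is
$1$. Each instruction thus becomes a decision tree with a constant number of
control states. The exits of a tree lead to the root of the next one, in cyclic
order. Every cycle of the diagram passes through all the trees, and so has length
greater than two.

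From any configuration, the machine halts or arrives at the first root, and from
then on it executes the loop. Let $c_0$ be the configuration obtained by entering
the first root with $(z,t)=(z_0,0)$ and all scratch cells zero.
\end{proof}

A game \emph{simulates} a flip machine if every configuration $c$ has a profile
$S(c)$, computable in polynomial time, such that the following hold.
\begin{enumerate}
\item[(S1)] If $c$ is halting, $S(c)$ is a pure Nash equilibrium. If $c$ has
successor $c'$, every maximal path from $S(c)$ reaches $S(c')$ after a positive
number of moves.
\item[(S2)] From every profile, some path leads to a pure Nash equilibrium or to a
profile $S(c)$.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
Suppose that for every flip machine one can construct in polynomial time a game in
a class $\mathcal C$ that simulates it. Then \InSink{} and \NonSing{} are
\PSPACE-hard for $\mathcal C$.
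\end{lemma}

\begin{proof}
Simulate the machine of Lemma~\ref{lem:machine}. By (S1), $S(c_0)$ has a move. If
$I\in L$, then by (S2) and (S1) every profile has a path to a pure Nash
equilibrium. So all sink equilibria are singletons, and $S(c_0)$ lies in none of
them. If $I\notin L$, then by (S1) every maximal path from $S(c_0)$ returns to
$S(c_0)$ infinitely often. Every path extends to a maximal one, so the profiles
reachable from $S(c_0)$ form a non-singleton sink equilibrium. This reduces the
complement of $L$ to both problems, and \PSPACE{} is closed under complement.
\end{proof}

\begin{lemma}\label{lem:bestshot}
For every flip machine one can construct in polynomial time a best-shot game that
simulates it.
\end{lemma}

\begin{proof}
We first split a step of the machine into two updates of one variable each. The
variables are the cells $x_1,\dots,x_n$ and a variable $h\in Q\times\{0,1\}$,
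which names a control state and the value that its cell should have. For all
$p\in Q$ and $b,b'\in\{0,1\}$ we have the rules
\begin{enumerate}
\item[(R1)] if $h=(p,b)$, $x_{i(p)}=b$ and $x_{i(q)}=1-b'$, set $h:=(q,b')$;
\item[(R2)] if $h=(p,b)$ and $x_{i(p)}=1-b$, set $x_{i(p)}:=b$.
\end{enumerate}
Here $q=\delta(p,b)$, and (R1) is omitted when $q$ is undefined. At most one rule
applies to any assignment of the variables. The value that a rule writes violates
one of its own conditions, since $q\ne p$.

Identify the configuration $(p,x)$ with the assignment that has cells $x$ and
$h=(p,x_{i(p)})$. No rule applies to a halting configuration. From any other
configuration, (R1) followed by (R2) gives the successor. An assignment that is
not a configuration becomes one after (R2).

The digraph has a vertex for each value of each variable, and a vertex for each
rule. Its arcs are as follows.
\begin{itemize}
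\item Any two values of the same variable block each other, and so do any two
rules.
\item A value blocks every rule that has a condition which it violates.
\item A rule that sets $X:=a'$ blocks all values of $X$ other than $a'$.
\end{itemize}
The profile of an assignment has the assigned values on and all other vertices
off. This defines $S(c)$.

In the profile of an assignment no value can move, and a rule can move if and only
if it applies. Suppose that the rule $\rho$ applies and changes $X$ from $a$ to
$a'$. Then play continues with the four moves
\[
\rho \text{ on},\qquad a \text{ off},\qquad a' \text{ on},\qquad \rho\text{ off},
\]
and each is the only move available. Indeed, while $\rho$ is on, it blocks all
other rules and all values of $X$ except $a'$, and the values of the other
variables have no move. The vertex $a'$ is blocked until $a$ is off, and $\rho$
becomes blocked exactly when $a'$ is on. The four moves end in the profile of the
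updated assignment, which proves (S1).

For (S2), start from any profile and switch rules off until at most one is on. If
a rule $\rho$ that sets $X:=a'$ is still on, switch off the other values of $X$,
switch on $a'$ if necessary, and switch off $\rho$. Now all rules are off, so the
values of each variable can be switched until exactly one of them is on. This is
the profile of an assignment, and applying at most one rule leads to a profile
$S(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By Lemmas~\ref{lem:criterion} and~\ref{lem:bestshot}, it suffices to construct a
weighted congestion game with the same state graph as a given best-shot game. Give
the vertices distinct weights $1,2,3,\dots$. For each arc $e=(u,v)$ take two
resources $e_0$ and $e_1$, whose delays at load $\ell$ are
\[
d_{e_0}(\ell)=\begin{cases}2&\text{if }\ell\ge w_v,\\0&\text{otherwise,}\end{cases}
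\qquad\qquad
d_{e_1}(\ell)=\begin{cases}2&\text{if }\ell> w_v,\\0&\text{otherwise.}\end{cases}
\]
The tail $u$ uses $e_0$ when off and $e_1$ when on. The head $v$ uses both when on
and neither when off. In addition, every vertex $v$ uses a private resource of
constant delay $2\deg^-(v)+1$ when off, where $\deg^-(v)$ is its in-degree.

The two delay functions differ only at load $w_v$. The tail sees load $w_u$ or
$w_u+w_v$, according to the strategy of $v$, and neither equals $w_v$. So the tail
pays the same for $e$ under both of its strategies. The head, when on, pays $2$
for $e_0$, and pays $2$ for $e_1$ exactly when $u$ is on. Hence, for every vertex,
\[
\text{cost of on}-\text{cost of off}
=2\cdot(\text{number of its blockers that are on})-1.
\]
These are the preferences of the best-shot game.
\end{proof}

Two different weights are in fact enough. In the digraph of
Lemma~\ref{lem:bestshot}, give the values weight $1$ and the rules weight $2$.
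Arcs between vertices of equal weight come in opposite pairs. Implement such a
pair by one resource that both ends use when on, with delay $0$ for one user and
$2$ for two, and do not count these arcs in $\deg^-$.

\section{Sink Equilibria in Player-Specific Congestion Games}

\begin{theorem}\label{thm:specific}
\InSink{} and \NonSing{} are \PSPACE-complete for player-specific congestion
games, even with two strategies per player and nondecreasing delays.
\end{theorem}

\begin{proof}
Given a best-shot game, make each arc a resource that both of its ends use when
on. Its delay for the tail is always $0$. Its delay for the head is $0$ with one
user and $2$ with two. A vertex that is off uses only a private resource of delay
$1$. Then on costs twice the number of blockers that are on, and off costs $1$.
The state graph is that of the best-shot game, so Lemmas~\ref{lem:criterion}
and~\ref{lem:bestshot} apply.
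\end{proof}

\section{Sink Equilibria in Anonymous Games}

\begin{theorem}\label{thm:anon}
\InSink{} and \NonSing{} are \PSPACE-complete for anonymous games, even with four
strategies and utilities in $\{0,1\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:criterion}, it suffices to simulate a flip machine. We use two
unary registers that take turns. One holds the current control state and the
number of ones before the last flip. Comparing this number with the present one
reveals the flipped bit, so the other register can compute the next control state.

Number the pairs $(p,j)\in Q\times\{0,\dots,n\}$ from $1$ to $N$, and write
$\langle p,j\rangle$ for the number of $(p,j)$. Define
\[
g(\langle p,j\rangle,k)=\langle\delta(p,b),k\rangle,
\qquad\text{where $b=1$ if $k>j$, and $b=0$ otherwise,}
\]
whenever the right side is defined. Put $g(r,k)=0$ in all other cases.

\head{The game.}
The strategies are $\idle$, $\cell$, $\reg_0$ and $\reg_1$. In a profile, let $k$,
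$r_0$ and $r_1$ be the numbers of players on $\cell$, $\reg_0$ and $\reg_1$. We
read register indices modulo $2$. Register $k$ is \emph{active}, register $k+1$ is
\emph{passive}, and the \emph{target} is $\tau=g(r_{k+1},k)$. There are two kinds
of players, each with two \emph{home} strategies.
\begin{itemize}
\item For $1\le i\le n$, \emph{cell player} $i$ has home strategies $\idle$ and
$\cell$, which stand for $x_i=0$ and $x_i=1$. It is \emph{unhappy} if
$r_k=\tau=\langle q,k\rangle$ for some $q$ with $i(q)=i$.
\item For $\pi\in\{0,1\}$ and $1\le m\le N$, \emph{register player} $(\pi,m)$ has
home strategies $\idle$ and $\reg_\pi$. It is \emph{unhappy} if register $\pi$ is
active and either it plays $\idle$ with $m\le\tau$, or it plays $\reg_\pi$ with
$m>\tau$.
\end{itemize}
A player away from its home strategies is also unhappy. Unhappy players have
utility $0$, and all others have utility $1$. The game is anonymous, and its
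utility tables have polynomial size.

Whatever the others do, each player is happy with one of its home strategies. For
a player of the active register, a switch between them changes neither $k$ nor
$\tau$, and a player of the passive register is happy with both. For a cell
player, let $k$ be the number of other players on $\cell$. If it were unhappy with
both home strategies, we would have $r_k=g(r_{k+1},k)\ne0$ and
$r_{k+1}=g(r_k,k+1)\ne0$. The control states named by $r_0$ and $r_1$ would then
form a cycle of length at most two in the diagram, which is excluded. Thus a
player can move if and only if it is unhappy, and every move is a best response
that leads to a home strategy.

Say that register $\pi$ \emph{stores} $r$ if the players on $\reg_\pi$ are exactly
$(\pi,1),\dots,(\pi,r)$. For a configuration $c=(p,x)$, let $k$ be the number of
ones in $x$, and let $j$ be their number when cell $i(p)$ is flipped back. In the
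profile $S(c)$ all players use home strategies, the cell players play $x$, the
passive register stores $\langle p,j\rangle$, and the active register stores the
target.

\head{Property (S1).}
We have $k>j$ exactly when $x_{i(p)}=1$. So if $c$ is halting, then $\tau=0$ and
nobody is unhappy in $S(c)$. If $c$ has successor $(q,x')$, then
$\tau=\langle q,k\rangle$ and only cell player $i(q)$ is unhappy. Its move turns
$x$ into $x'$ and changes the parity of the number of ones. The register that
stores $\langle q,k\rangle$ becomes passive, as required in $S(q,x')$.

The newly active register stores some number $r$ and has a new target $\tau'$. Its
unhappy players are those with $\min(r,\tau')<m\le\max(r,\tau')$. Each of their
moves brings the count of this register one closer to $\tau'$ and leaves the
target unchanged. No cell player is unhappy until the count equals $\tau'$, that
is, until all of them have moved. At that point the profile is $S(q,x')$.

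\head{Property (S2).}
From any profile, move all players to home strategies. Then let the unhappy
players of the active register move, so that it stores the target. If no cell
player is unhappy, this is a pure Nash equilibrium. Otherwise the active register
stores some $\langle q,k\rangle$. Let cell player $i(q)$ move, giving cell
contents $x'$, and then let the unhappy players of the newly active register move.
The result is $S(q,x')$.
\end{proof}

\section{Sink Equilibria in Market and Valid-Utility Games}\label{sec:other}

\begin{theorem}\label{thm:market}
\InSink{} and \NonSing{} are \PSPACE-complete for uniform utility-based two-sided
market games, for many-to-one two-sided market games, and for valid-utility games.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:market} to the game of Lemma~\ref{lem:bestshot}. The
resulting game belongs to all three classes. By part~(b), it inherits (S1). By
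part~(a), a player that is neither on nor off can move to on or off. So every
profile has a path to one in which all players are on or off, and (S2) is
inherited as well. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\end{document}
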